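\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Cohomology support loci of pluricanonical bundles]{On cohomology support loci of pluricanonical bundles in higher rank and higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
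\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We prove a formula for the plurigenera of a log canonical pair twisted by a numerically flat vector bundle of any rank. They are linear combinations of the multiplicities, in the monodromy, of finitely many torsion characters of subgroups of the fundamental group. In rank one this gives a uniform version of Shibata's theorem on $0$-th cohomology support loci. We also extend his theorem to all cohomological degrees for minimal pairs. Without minimality, any closed subset occurs as a higher cohomology support locus, even for varieties of general type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

All varieties in this paper are complex. Let $(X,\Delta)$ be a projective log canonical pair with rational boundary. We study how the cohomology of a multiple of $K_X+\Delta$ changes when it is twisted by a flat bundle. For a Cartier divisor $D$ and a morphism $f:X\to A$ to an abelian variety, put
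$$S^i_j(D,f)=\{\xi\in\Pic^0(A)\mid h^i(X,\OO_X(D)\otimes f^*\xi)\geq j\}.$$
Following work of Simpson \cite{Sim2}, Chen--Hacon \cite{ChHa} and Campana--Koziarz--P\u aun \cite{CKP}, Shibata obtained:

\begin{thm}[{\cite[Theorem 1.3]{Shi}}]\label{thm_Shi}
If $D\sim_\Q m(K_X+\Delta)$ for a positive integer $m$, then every $S^0_j(D,f)$ is a finite union of torsion translates of abelian subvarieties.
\end{thm}

There are K\"ahler versions by Wang \cite{Wan} and Hu--Liu \cite{HuLi}. For klt pairs, the Chen--Jiang decompositions of Lombardi--Popa--Schnell \cite{LPS}, Jiang \cite{Jia} and Meng \cite{Men} describe these loci for all multiples of $D$ at once. Such decompositions can fail for log canonical pairs \cite{Ben}. All these results concern twists of rank one. In higher rank, the closest result that we know is Koll\'ar's theorem that the plurigenera $P_m$, $m\geq2$, of varieties of general type are multiplicative in \'etale covers \cite{Kol1}.

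In Section \ref{sec3}, we allow twists of any rank and determine the shape of the function $h^0$ itself. A numerically flat vector bundle $E$ on a smooth projective variety, for instance a unitary flat bundle, has a canonical monodromy representation $\rho_E$ (Lemma \ref{lem_flat}). For a character $\chi$ of a subgroup $\Gamma$ of the fundamental group, we write
$$\mult(\chi,E)=\dim\{v\mid \rho_E(h)v=\chi(h)v\text{ for all }h\in\Gamma\}.$$
Our main result is the following.

\begin{thm}[= Theorem \ref{thm_main}]\label{thm1}
Let $(X,\Delta)$ be a projective log canonical pair, $\mu:\hat X\to X$ a resolution, and $D$ a Cartier divisor with $D\sim_\Q m(K_X+\Delta)$ for a rational number $m>0$. There are finitely many subgroups $\Gamma_k\subset\pi_1(\hat X)$, characters $\chi_k:\Gamma_k\to\C^*$ of finite order, and rational quasi-polynomials $a_k$ such that
\begin{equation}\label{formula}
h^0(\hat X,\OO_{\hat X}(l\mu^*D)\otimes E)=\sum_k a_k(l)\mult(\chi_k,E)
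\end{equation}
for every numerically flat vector bundle $E$ on $\hat X$ and every integer $l$ with $lm>1$.
\end{thm}

The data $(\Gamma_k,\chi_k,a_k)$ do not depend on $l$, on $E$, or on the rank of $E$. The condition $lm>1$ cannot be weakened to $lm\geq1$ (Example \ref{ex_sharp}). Part (ii) of the next corollary contains Theorem \ref{thm_Shi} for $m\geq2$.

\begin{cor}\label{cor1}
In Theorem \ref{thm1}, let $j\geq1$ and $l>1/m$ vary.

{\rm (i)} For each $r$, only finitely many subsets of $\Hom(\pi_1(\hat X),U(r))$ occur as $\{\rho\mid h^0(\hat X,\OO_{\hat X}(l\mu^*D)\otimes E_\rho)\geq j\}$, where $E_\rho$ is the flat bundle of $\rho$.

{\rm (ii)} For each $f:X\to A$ there is one finite set of torsion translates of abelian subvarieties such that every $S^0_j(lD,f)$ is a union of members of this set.
\end{cor}

The proof imitates the filtration of modular forms by their behaviour along cusps. The role of the cusps is played by the images of log canonical centers under the Iitaka fibration, which we control by Koll\'ar's theory of sources \cite{Kol3}. The graded pieces are computed by a fixed point formula, as in the classical Chevalley--Weil formula.

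Section \ref{sec4} deals with the other restriction in Theorem \ref{thm_Shi}, namely $i=0$. Shibata treated $i>0$ for log smooth pairs with $m=1$, and left arbitrary log canonical pairs open \cite[Theorem 1.2 and Remark 3.6]{Shi}.

\begin{thm}\label{thm2}
Let $(X,\Delta)$ be a projective log canonical pair and $D\sim_\Q m(K_X+\Delta)$ a Cartier divisor. Assume that $m=1$, or that $m>1$ and $K_X+\Delta$ is nef. Then $S^i_j(D,f)$ is a finite union of torsion translates of abelian subvarieties for all $f$, $i$ and $j$.
\end{thm}

One would like to drop the nefness. This is impossible in every degree $i>0$:

\begin{thm}\label{thm3}
Let $A$ be a nonzero abelian variety and $\Sigma\subset\Pic^0(A)$ a nonempty Zariski closed subset. Let $m\geq2$, $n\geq3$ and $1\leq i\leq n-1$ be integers. Then $\Sigma=S^i_j(mK_X,f)$ for some smooth projective $n$-fold $X$ of general type, some $f:X\to A$ and some $j\geq1$.
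\end{thm}

The same examples give a negative answer to \cite[Question 4.9]{Shi}, which asks whether $R^jf_*\omega_X^{\otimes m}$ is a GV-sheaf when $\kappa(X)\geq0$ (Corollary \ref{cor_GV}). The idea that blowing up destroys generic vanishing for $\omega_X^{\otimes m}$ appears in \cite[Example 5.6]{PaPo}.

Theorem \ref{thm1}, Corollary \ref{cor1} and the case $m>1$ of Theorem \ref{thm2} use the existence of good minimal models, proved in the recent preprints \cite{Ope} and \cite{HJL}. We apply it only to the given pair $(X,\Delta)$. The other results do not depend on it.

\section{Preliminaries}\label{sec2}

This section fixes the notation and states the results that we quote from birational geometry. Pull-backs of vector bundles and local systems are often left out of the notation.

\begin{say}[Divisors and valuations]\label{say_val}
For a $\Q$-divisor $B$, we write $\{B\}=B-\lfloor B\rfloor$, and $B^{=1}$ is the sum of the components with coefficient one. A \emph{divisorial valuation} is a positive rational multiple of $\ord_Q$ for a prime divisor $Q$ on a normal birational model. Its restriction to a subfield is divisorial or trivial. The log discrepancy $\ld(v;X,B)$ is taken to be homogeneous in $v$. By the Hurwitz formula, it is unchanged by crepant pull-back under a generically finite morphism.

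A \emph{quasi-polynomial} is a function on $\mathbb Z$ that is polynomial on each residue class modulo some positive integer.
\end{say}

\begin{say}[Numerically flat bundles]\label{say_nf}
A vector bundle $E$ on a projective variety is \emph{numerically flat} if $E$ and $E^*$ are nef. On a smooth projective variety, this holds if and only if $E$ is a successive extension of unitary flat bundles \cite[Theorem 1.18]{DPS}.
\end{say}

\begin{say}[Good minimal models]\label{say_gmm}
Let $(X,\Delta)$ be a projective log canonical pair with $K_X+\Delta$ pseudo-effective. Then $(X,\Delta)$ has a good minimal model, and $K_X+\Delta$ is semi-ample if it is nef (\cite[Theorem 11.1]{Ope}, \cite[Theorem 1.1]{HJL}). After a dlt blow-up of this model, we have a projective $\Q$-factorial dlt pair $(X_1,\Delta_1)$ with $K_{X_1}+\Delta_1$ semi-ample. On a common resolution $\mu:\hat X\to X$, $q:\hat X\to X_1$, it satisfies
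$$\mu^*(K_X+\Delta)=q^*(K_{X_1}+\Delta_1)+N,$$
where $N$ is effective and $q$-exceptional.
\end{say}

\begin{say}[Centers and sources]\label{say_src}
Let $(X,\Delta)$ be a projective dlt pair and $g:X\to Y$ a surjective morphism with connected fibers to a normal projective variety, with $K_X+\Delta\sim_\Q g^*H$. We count $X$ itself as an lc center. Every lc center $W$ is normal, and adjunction gives a dlt pair $(W,\Delta_W)$ whose lc centers are those of $(X,\Delta)$ contained in $W$ \cite[Chapter 4]{Kol2}.

We call the images in $Y$ of the lc centers simply \emph{centers}. For a center $Z$, let $\partial Z$ be the union of the centers properly contained in $Z$. A \emph{source} of $Z$ is an lc center $W$ that is minimal with $g(W)=Z$. Let $W\to\tilde Z\to Z$ be its Stein factorization. By \cite[Theorem 10, Corollary 11 and Proposition 19]{Kol3}:

(a) an intersection of centers is a union of centers;

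(b) $\lfloor\Delta_W\rfloor$ meets every fiber of $W\to\tilde Z$ lying over $\partial Z$;

(c) $\C(\tilde Z)/\C(Z)$ is Galois, and each element of its Galois group is induced by a crepant birational self-map of $(W,\Delta_W)$.
\end{say}

\begin{say}[Canonical bundle formula]\label{say_cbf}
In \ref{say_src}, the source $(W,\Delta_W)$ is klt over the generic point of $\tilde Z$. By \cite[Theorem 0.2]{Amb1}, there are a resolution $Z_*\to\tilde Z$ and a $\Q$-divisor $B_*$ on $Z_*$, the discriminant, with two properties. First, the pull-back of $H$ minus $K_{Z_*}+B_*$ is nef. Second, for every divisorial valuation $v$ of $\C(\tilde Z)$,
$$\ld(v;Z_*,B_*)=\min\{\ld(w;W,\Delta_W)\mid w\text{ divisorial},\ w|_{\C(\tilde Z)}=v\}.$$
\end{say}

\section{Twisted plurigenera of log canonical pairs}\label{sec3}

We begin with three lemmas. The connection in the first one goes back to Simpson \cite[Section 3]{Sim1} (see also \cite{Den}). We recall its construction because we need property (ii).

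\begin{lem}\label{lem_flat}
A numerically flat bundle $E$ on a smooth projective variety $T$ has a canonical flat connection, with local system $V$. It is compatible with pull-backs and tensor products, and it is the unitary connection if $E$ is unitary flat. Moreover:

{\rm (i)} every global holomorphic section of $E$ is flat;

{\rm (ii)} for every reduced simple normal crossing divisor $S$ and every $q$, the natural map $H^q_c(T\setminus S,V)\to H^q(T,E(-S))$ is surjective.
\end{lem}

\begin{proof}
Let $E_0$ be a unitary flat bundle with connection $\partial_0+\bar\partial_0$, and let $\mathcal H^q(E_0)$ be the space of $\partial_0$-closed $E_0$-valued $(0,q)$-forms. By the K\"ahler identities these are exactly the harmonic $(0,q)$-forms. They are preserved by pull-backs and wedge products.

By a \emph{presentation} of $E$ we mean an isomorphism $E\cong(E_0,\bar\partial_0+\theta)$, where $E_0$ is a direct sum of unitary flat bundles and $\theta\in\mathcal H^1(\operatorname{End}E_0)$ is strictly upper triangular. Integrability gives $\theta\wedge\theta=0$, so $\nabla=\partial_0+\bar\partial_0+\theta$ is flat. The complex $(\mathcal H^\bullet(E_0),\theta\wedge)$ is a subcomplex of the de Rham complex of $\nabla$, and also of the Dolbeault complex of $E$. The second inclusion is a quasi-isomorphism, by the Hodge theorem on the graded pieces of the triangular filtration. In degree zero this gives (i).

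Presentations are inherited by duals, tensor products and pull-backs. They exist by induction on the rank. Indeed, by \ref{say_nf} we can write $E$ as an extension of a numerically flat bundle $E''$ by a nonzero unitary flat bundle $E'$. The quasi-isomorphism for $E''^*\otimes E'$ shows that the extension class has a representative in $\mathcal H^1$. Applying (i) to the identity of $E$ shows that $\nabla$ does not depend on the presentation.

For (ii), let $S^{(p)}$ be the disjoint union of the $p$-fold intersections of components of $S$, with $S^{(0)}=T$. The de Rham and Dolbeault double complexes of $S^{(\bullet)}$ compute $H^\bullet_c(T\setminus S,V)$ and $H^\bullet(T,E(-S))$. The natural map is the projection to forms of type $(0,\bullet)$. The spaces $\mathcal H^q(E_0|_{S^{(p)}})$ form a subcomplex of the first double complex that maps quasi-isomorphically to the second.
\end{proof}

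For $E=\OO_X$ the next lemma is the injectivity theorem of Esnault--Viehweg and Ambro \cite{EsVi,Amb2}, and we follow their method.

\begin{lem}\label{lem_inj}
Let $X$ be a smooth projective variety, $E$ a numerically flat bundle, $\Theta$ a boundary $\Q$-divisor with simple normal crossing support, and $\Lambda\sim_\Q\Theta$ a Cartier divisor. If $F$ is an effective divisor supported in $\Supp\Theta$, then
$$H^q(X,E(K_X+\Lambda))\to H^q(X,E(K_X+\Lambda+F))$$
is injective for all $q$.
\end{lem}

\begin{proof}
Take a Kawamata cover followed by an \'etale cover. This gives a finite morphism $p:T\to X$ with $T$ smooth, such that $p^*\Theta$ is integral with simple normal crossing support $S$, and $p^*\Lambda=p^*\Theta+\operatorname{div}\psi$ for a rational function $\psi$.

Let $w$ be a local section of $p_*\OO_T(-S)$ and $Q\subset X$ a prime divisor. Every extension $u$ of $\ord_Q$ satisfies $u(\psi w)>\ord_Q\Lambda-1$, since $\Theta$ is a boundary. So $w\mapsto\operatorname{Tr}(\psi w)/\deg p$ defines a map $p_*\OO_T(-S)\to\OO_X(-\Lambda)$. It is split by division by $\psi$, since $p^*\Theta\geq S$.

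Let $V^*$ be the local system of $E^*$ and $\iota:T\setminus S\to T$ the inclusion. The map $\iota_!V^*\to E^*(-S)$ factors through $E^*(-S-p^*F)$. By Lemma \ref{lem_flat} (ii), the composition
$$H^q(T,E^*(-S-p^*F))\to H^q(T,E^*(-S))\to H^q(X,E^*(-\Lambda))$$
is therefore surjective. It factors through $H^q(X,E^*(-\Lambda-F))$, and Serre duality finishes the proof.
\end{proof}

\begin{lem}\label{lem_diff}
Let $W$ be an lc center of a dlt pair $(X,\Delta)$, and let $D$ be a $\Q$-Cartier integral Weil divisor with $W\not\subset\Supp D$. Let $Q\subset W$ be a prime divisor, and let $r$ be the denominator of $\ord_Q(D|_W)$. Then $\ld(\ord_Q;W,\Delta_W)\leq1/r$.
\end{lem}

\begin{proof}
Work near the generic point of $Q$, and let $X'\to X$ be the index one cover of $D$. It is \'etale over the smooth locus, which contains the generic point of $W$. In particular the crepant pull-back of $\Delta$ is effective. Choose a chain of lc centers from $X$ to $W$, each a divisor in the preceding one, and lift it to $X'$, normalizing at each stage. The different of an effective divisor is effective, and it is compatible with such covers \cite[Section 4.1]{Kol2}. We obtain a finite cover $W'\to W$ on which $D$ is Cartier and the crepant pull-back $\Delta_{W'}$ of $\Delta_W$ is effective. Let $Q'$ lie over $Q$ with ramification index $e$. Then $r$ divides $e$, and $e\cdot\ld(\ord_Q;W,\Delta_W)=\ld(\ord_{Q'};W',\Delta_{W'})\leq1$.
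\end{proof}

\begin{thm}[= Theorem \ref{thm1}]\label{thm_main}
Let $(X,\Delta)$ be a projective log canonical pair, $\mu:\hat X\to X$ a resolution, and $D\sim_\Q m(K_X+\Delta)$ a Cartier divisor with $m>0$. Then there are finitely many triples $(\Gamma_k,\chi_k,a_k)$ as in Theorem \ref{thm1} such that \eqref{formula} holds for all numerically flat $E$ and all $l>1/m$.
\end{thm}

\begin{proof}
The varieties, groups and divisors chosen in Steps 1--3 depend on neither $E$ nor $l$.

\begin{step}
We pass to a good minimal model.

A nonzero section gives a nonzero map $E^*\to\OO_{\hat X}(l\mu^*D)$, whose image becomes a nef line bundle on a blow-up. So if $K_X+\Delta$ is not pseudo-effective, then \eqref{formula} holds with the empty sum.

Otherwise we use \ref{say_gmm}. We may replace $\hat X$ by a higher resolution, since this changes neither $\pi_1(\hat X)$ nor the spaces of sections. Put $D_1=q_*\mu^*D$. Then $D_1\sim_\Q m(K_{X_1}+\Delta_1)$ and $\mu^*D=q^*D_1+mN$, so $q_*\OO_{\hat X}(l\mu^*D)=\OO_{X_1}(lD_1)$. Since $X_1$ is klt, $q$ induces an isomorphism of fundamental groups \cite{Tak}. Hence the local system $V$ of $E$, and with it $E$, descends to $X_1$.

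We now write $(X,\Delta,D)$ for $(X_1,\Delta_1,D_1)$. So $D$ is a $\Q$-Cartier Weil divisor, and we must compute the dimension of
$$I_0=H^0(X,\OO_X(lD)\otimes E).$$
We have $g:X\to Y$ as in \ref{say_src}, with $H$ ample. As $X$ is smooth at the generic points of the lc centers, we may move $D$ so that $\Supp D$ contains none of them. We will use the following property.

\smallskip
(F) \emph{For a morphism $F\to X$ from a connected reduced projective scheme, every section of $E$ on $F$ is flat. In particular, it is zero if it vanishes at one point.}
\smallskip

To see this, dominate each component of $F$ by a smooth projective variety mapping to $\hat X$, and apply Lemma \ref{lem_flat} (i).
\end{step}

\begin{step}
We filter $I_0$.

Write $k_0D\sim g^*H_0$ with $H_0$ an ample Cartier divisor. Take a finite cover of $Y$ on which $H_0$ becomes divisible by $k_0$ \cite[Theorem 4.1.10]{Laz}. On the induced cover of $X$, the divisor $D$ differs from the pull-back of an ample Cartier divisor by a torsion class. Kill this class by a cyclic cover and take the Galois closure. We obtain a finite Galois cover $\pi:X^\sharp\to X$ with group $G$ and $X^\sharp$ normal, with the following property. If $g^\sharp:X^\sharp\to Y^\sharp$ is the Stein factorization of $g\circ\pi$, then
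$$\OO_{X^\sharp}(\pi^*D)=g^{\sharp*}L$$
for a line bundle $L$. It is $G$-linearized, since $L=g^\sharp_*\OO_{X^\sharp}(\pi^*D)$. We have $Y^\sharp/G=Y$ and $I_0=H^0(X^\sharp,L^l\otimes E)^G$.

Let $F_y$ be the reduced fiber of $g^\sharp$ over $y$, and put $\mathcal V_y=H^0(F_y,V)$. By (F), the restriction of $s\in I_0$ to $F_y$ is an element $s(y)\in L_y^l\otimes\mathcal V_y$. Hence the zero set of $s$ on $X^\sharp$ is the preimage of a closed subset of $Y$.

Number the centers $Z_1,\dots,Z_e=Y$ in order of increasing dimension. Put $T_a=Z_1\cup\dots\cup Z_a$, and let $I_a\subset I_0$ consist of the sections vanishing over $T_a$. Then $I_e=0$. It suffices to prove a formula of the shape \eqref{formula} for each $\dim I_{a-1}/I_a$. Fix $a$ and write $Z=Z_a$. By \ref{say_src} (a), $Z\cap T_{a-1}=\partial Z$.
\end{step}

\begin{step}
We construct a cover $Z'$ of $Z$ and a flat bundle $E'$ on it.

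Let $Z^\sharp\subset Y^\sharp$ be an irreducible component of the preimage of $Z$, with stabilizer $G_Z\subset G$. Then $\C(Z^\sharp)/\C(Z)$ is Galois, and $G_Z$ surjects onto its Galois group. Fix a source $W\to\tilde Z\to Z$. Choose a finite Galois extension $\mathbb K$ of $\C(Z)$ that contains $\C(Z^\sharp)$ and $\C(\tilde Z)$, and over which the fiber of $g^\sharp$ at the generic point of $Z^\sharp$ has a rational point. Put
$$G'=\Gal(\mathbb K/\C(Z))\times_{\Gal(\C(Z^\sharp)/\C(Z))}G_Z.$$
Take a smooth projective $G'$-equivariant model $Z'$ of $\mathbb K$, high enough to have morphisms
$$\nu:Z'\to Z^\sharp,\qquad \sigma:Z'\to X^\sharp\ \text{ with }g^\sharp\circ\sigma=\nu,\qquad Z'\to Z_*,$$
where $Z_*$ is as in \ref{say_cbf}. The map $\nu$ is equivariant, while $\sigma$ need not be.

Let $K_{Z'}+B'$ be the pull-back of $K_{Z_*}+B_*$, and $H'$ the pull-back of $H$. Then $H'$ is nef and big, $H'-K_{Z'}-B'$ is nef, and
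\begin{equation}\label{disc}
\ld(v;Z',B')=\min\{\ld(w;W,\Delta_W)\mid w|_{\C(\tilde Z)}=v|_{\C(\tilde Z)}\}.
\end{equation}
By \ref{say_src} (c), the right side does not depend on the embedding of $\C(\tilde Z)$ in $\mathbb K$ over $\C(Z)$. Thus $B'$ is $G'$-invariant. After an equivariant blow-up, it has simple normal crossing support. By \eqref{disc} its coefficients are at most one. By the minimality of $W$, the divisor $B'^{=1}$ lies over $\partial Z$.

Choose a dense $G_Z$-stable Zariski open set $U\subset Z^\sharp$ that meets no other component of the preimage of $Z$. Shrink it so that, over $U$, the map $g^\sharp$ is a topological fiber bundle and the fibers of $\nu$ are orbits of $\Ker(G'\to G_Z)$. Put $U'=\nu^{-1}(U)$, and let $Z^\circ\subset Z$ be the image of $U$.

The spaces $\mathcal V_y$ form a $G_Z$-equivariant local system $\mathcal V$ on $U$. Evaluation at the points $\sigma(z)$ embeds $\nu^{-1}\mathcal V$ in $(\sigma^{-1}V)|_{U'}$. Since $\pi_1(U')\to\pi_1(Z')$ is surjective, $\nu^{-1}\mathcal V$ extends to a local subsystem $V'\subset\sigma^{-1}V$, and its $G'$-action extends as well. Put $E'=V'\otimes\OO_{Z'}$. The dual $E'^*$ is a quotient of a nef bundle and has numerically trivial determinant. So $E'$ is numerically flat.

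Let $C$ be the space of $G'$-invariant sections of $L^l\otimes E'$ on $Z'$ that vanish at all points over $\partial Z$. For $s\in I_{a-1}$, the section $\sigma^*s$ is given on $U'$ by $z\mapsto s(\nu(z))$. Therefore it lies in $C$. By (F), we get an injection
\begin{equation}\label{inj}
I_{a-1}/I_a\hookrightarrow C.
\end{equation}
\end{step}

\begin{step}
We explain how to transfer sections from $Z'$ back to $X$.

Let $t$ be a nonzero $G'$-invariant rational section of $L^l\otimes E'$. For this construction, shrink $U$ so that $t$ is regular on $U'$. Then $t$ defines a $G_Z$-invariant family $t(y)\in L^l_y\otimes\mathcal V_y$, $y\in U$. This extends uniquely to a $G$-invariant family over $G\cdot U$, and so descends to a set-theoretic section $\bar t$ of $E$ on $g^{-1}(Z^\circ)\setminus\Supp D$.

Let $h:R\to X$ be a morphism from a normal projective variety with $g(h(R))=Z$ and $h(R)\not\subset\Supp D$. By resolving a suitable component of $R\times_XX^\sharp\times_{Y^\sharp}Z'$, we find a smooth projective variety $R'$, generically finite and surjective over $R$. It comes with a lift $\alpha:R'\to X^\sharp$ of $h$ and a surjection $\beta:R'\to Z'$ such that $g^\sharp\circ\alpha=\nu\circ\beta$.

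Over $U'$, evaluation embeds $\beta^{-1}V'$ in $\alpha^{-1}V$. As $R'$ is smooth, this extends to an embedding of local systems on all of $R'$. Hence $\beta^*(L^l\otimes E')$ is a \emph{subbundle} of $\alpha^*(\OO_{X^\sharp}(l\pi^*D)\otimes E)$. Under this inclusion, $\beta^*t$ is the pull-back of $\bar t$ wherever the latter is defined. It follows that $\bar t\circ h$ is regular where it is defined, and so gives a rational section $t_R$ of $h^*E$. It also follows that
\begin{equation}\label{transfer}
u(t_R)+l\,u(h^*D)=u(\beta^*t)
\end{equation}
for every divisorial valuation $u$ of $\C(R')$. Here the order of a section of a vector bundle is the minimum of the orders of its coordinates.
\end{step}

\begin{step}
We show that \eqref{inj} is surjective.

Let $0\neq t\in C$. If $Z=Y$, then \eqref{transfer} with $R=X$ shows that $s=t_X$ lies in $I_0$. Since $\sigma^*s=t$, it lies in $I_{a-1}$.

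Assume that $Z\neq Y$. Choose an effective Cartier divisor $H_1$ on $Y$ that contains $T_a$ but no center $Z_b$ with $b>a$. Let $\tau:X'\to X$ be a log resolution of $\Delta$, $D$ and $g^*H_1$, and put
$$K_{X'}+B=\tau^*(K_X+\Delta),\qquad P=l\tau^*D,\qquad g'=g\circ\tau.$$
We choose $\tau$ so that each center other than $Y$ is the image of a component of $B^{=1}$. Every stratum of $B^{=1}$ maps onto an lc center of $(X,\Delta)$, so it does not map into $\Supp D$. Let $S$ be the sum of the components of $B^{=1}$ mapping into $T_a$.

For a component $R$ of $S$, put $s_R=t_R$ if $g'(R)=Z$, and $s_R=0$ otherwise. By \eqref{transfer} and the normal crossing condition, $s_R$ is a regular section of $E(\lfloor P\rfloor)|_R$. Let $Q$ be a component of the intersection of two components $R_1,R_2$ of $S$. If $g'(Q)=Z$, then $s_{R_1}$ and $s_{R_2}$ both equal $\bar t$ at general points of $Q$. Otherwise $g'(Q)\subset T_{a-1}$, and both vanish on $Q$ by \eqref{transfer}. So the $s_R$ glue to a section $s_S$ of $E(\lfloor P\rfloor)|_S$.

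Put $M=\lceil P-B\rceil+B^{=1}$. Comparing coefficients, we see that $M-\lfloor P\rfloor$ is effective and $\tau$-exceptional, and contains no component of $S$. Thus $H^0(X',E(M))=I_0$, and we may view $s_S$ as a section of $E(M)|_S$. We have
$$M-S-K_{X'}\sim_\Q\{B-P\}+(B^{=1}-S)+(lm-1)g'^*H.$$
Since $lm>1$, we can write $(lm-1)H\sim_\Q\varepsilon_1H_1+\varepsilon_2H_2$ with $H_2$ general and very ample and with $\varepsilon_1,\varepsilon_2>0$ small. The right side then becomes a boundary with simple normal crossing support containing $S$. By Lemma \ref{lem_inj}, the map $H^1(X',E(M-S))\to H^1(X',E(M))$ is injective. Hence $s_S$ extends to some $s\in I_0$.

Every center in $T_a$ is dominated by a component of $S$. So (F) shows that $s\in I_{a-1}$ and that $s(y)=t(y)$ for general $y\in Z^\sharp$. Therefore $\sigma^*s=t$.
\end{step}

\begin{step}
Put $\mathcal M_l=\nu^*L^l\otimes\OO_{Z'}(-\lfloor B'\rfloor)$. We show that
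\begin{equation}\label{cusp}
C=H^0(Z',\mathcal M_l\otimes E')^{G'}.
\end{equation}

The inclusion $\subset$ holds because $\lfloor B'\rfloor\leq B'^{=1}$, and $B'^{=1}$ lies over $\partial Z$.

Conversely, let $t\neq0$ belong to the right side, and view it as a rational section of $L^l\otimes E'$. Since $(Z',\{B'\})$ is klt, every divisorial valuation $v$ of $\mathbb K$ satisfies
$$v(t)\geq v(\lfloor B'\rfloor)>-\ld(v;Z',B').$$
Apply Step 4 to the source $R=W$. For a prime divisor $Q\subset W$, put $n_Q=\ord_Q(t_W)+l\ord_Q(D|_W)$. Extend $\ord_Q$ to $\C(R')$, and let $v$ be the restriction of this extension to $\mathbb K$. If $Q$ dominates $Z$, then $v$ is trivial and $n_Q=0$ by \eqref{transfer}. Otherwise \eqref{transfer} and \eqref{disc} give
$$n_Q=v(t)>-\ld(v;Z',B')\geq-\ld(\ord_Q;W,\Delta_W).$$
With $r$ as in Lemma \ref{lem_diff}, we get $n_Q>-1/r$ and $n_Q\in\frac1r\mathbb Z$. So $n_Q\geq0$ for all $Q$. Moreover $n_Q>0$ if $Q\subset\lfloor\Delta_W\rfloor$, since such a $Q$ does not dominate $Z$.

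Consequently $t_W^{\otimes k_0}$ is a regular section of $g^*\OO_Y(lH_0)\otimes E^{\otimes k_0}$ on $W$ that vanishes on $\lfloor\Delta_W\rfloor$. By \ref{say_src} (b) and property (F) for $E^{\otimes k_0}$, it vanishes at all points over $\partial Z$. Pulling back to $R'$, we see that $\beta^*t$ is regular and vanishes over $\partial Z$. As $\beta$ is surjective, $t\in C$.
\end{step}

\begin{step}
We compute $\dim C$ in terms of traces.

We have $\mathcal M_l\equiv K_{Z'}+\{B'\}+N_l$, where
$$N_l=(H'-K_{Z'}-B')+(lm-1)H'$$
is nef and big. Suppose that $E'$ has rank $r'>0$, and let $\eta$ be the tautological class on $p:\mathbb P(E')\to Z'$. Then
$$p^*\mathcal M_l+\eta\equiv K_{\mathbb P(E')}+p^*\{B'\}+\bigl((r'+1)\eta+p^*N_l\bigr).$$
The last term is nef and big, because $\eta$ is nef and $p$-ample. By Kawamata--Viehweg vanishing, $H^q(Z',\mathcal M_l\otimes E')=0$ for $q>0$. Now \eqref{cusp} and the holomorphic Lefschetz theorem \cite[Theorem 4.6]{AtSi} give
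$$\dim C=\frac1{|G'|}\sum_{\gamma\in G'}\sum_\Phi\int_\Phi\ch_\gamma(\mathcal M_l)\ch_\gamma(E')\,t_{\gamma,\Phi}.$$
Here $\Phi$ runs over the components of the fixed locus of $\gamma$, and the class $t_{\gamma,\Phi}$ depends only on the action on $Z'$. For an equivariant bundle $\mathcal E$ with eigenbundles $\mathcal E_\zeta$ on $\Phi$, we write $\ch_\gamma(\mathcal E)=\sum\zeta\ch(\mathcal E_\zeta)$.

The eigenbundles of $E'|_\Phi$ are flat. So $\ch_\gamma(E')$ is the constant $\tr(\gamma\mid V'_z)$, for any $z\in\Phi$. Also, $\ch_\gamma(\mathcal M_l)$ is a quasi-polynomial in $l$. Thus $\dim C$ is a linear combination of finitely many traces $\tr(\gamma\mid V'_z)$, whose coefficients are complex quasi-polynomials in $l$ independent of $E$.
\end{step}

\begin{step}
We express each trace by multiplicities.

Let $\gamma z=z$. Choose a $\gamma$-stable ball $\Omega$ around $z$ and a point $z'\in\Omega\cap U'$. Put $y=\nu(z')$ and $x=\pi(\sigma(z'))$. Let $\Pi\subset\pi_1(X,x)$ be the image of $\pi_1(F_y,\sigma(z'))$. Then
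$$V'_z\cong H^0(\Omega,V')\cong\mathcal V_y\cong V_x^\Pi.$$
Join $\gamma\sigma(z')$ to $\sigma(\gamma z')$ by a path in $F_{\gamma y}$. Continue it by the image under $\sigma$ of a path in $\Omega$ from $\gamma z'$ to $z'$. The resulting path projects to a loop $h\in\pi_1(X,x)$. By the definition of the action on $V'$, the element $\gamma$ acts on $V_x^\Pi$ by parallel transport along $h$. Neither $\Pi$ nor $h$ depends on $E$.

Let $\zeta^{|G'|}=1$. If the subgroup generated by $\Pi$ and $h$ has a character $\chi$ with $\chi|_\Pi=1$ and $\chi(h)=\zeta$, then $\chi$ has finite order, and the $\zeta$-eigenspace of $\gamma$ on $V'_z$ has dimension $\mult(\chi,E)$. If there is no such character, this eigenspace is zero for every $E$.

Together with Steps 5 and 7, this proves \eqref{formula} with complex quasi-polynomials $a_k$. The left side and the multiplicities are integers. So we can make the $a_k$ rational by applying a $\Q$-linear retraction $\C\to\Q$ to their coefficients.
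\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
(i) In rank $r$, the tuple $(\mult(\chi_k,E_\rho))_k$ takes finitely many values. By \eqref{formula}, each of the subsets is a union of level sets of this tuple.

(ii) Identify $\Pic^0(A)$ with $\Hom(\pi_1(A),U(1))$, and let $T_k$ be the set of $\xi$ whose pull-back to $\Gamma_k$ is $\chi_k$. Let $\mathcal T$ be the set of connected components of intersections of the $T_k$, including $\Pic^0(A)$ itself. Since each $\chi_k$ has finite order, $\mathcal T$ is a finite set of torsion translates of real subtori.

Let $\xi\in S=S^0_j(lD,f)$. Let $T\in\mathcal T$ be the component through $\xi$ of the intersection of those $T_k$ that contain $\xi$. The other $T_k$ meet $T$ in nowhere dense sets. By \eqref{formula}, a dense subset of $T$ lies in the closed set $S$, so $T\subset S$. Hence $S$ is a union of members of $\mathcal T$. A maximal such member coincides with the algebraic set $S$ near its general point. It is therefore a translate of an abelian subvariety.
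\end{proof}

\begin{ex}\label{ex_sharp}
We show that Theorem \ref{thm1} fails for $lm=1$. It also fails for $h^1$ in place of $h^0$, even on a minimal model.

Let $A$ be an abelian threefold with flat coordinates $z_1,z_2,z_3$. Take $2\times2$ matrices $M_1=I$, $M_2$, $M_3$. Let $E$ be the bundle of rank four presented, as in Lemma \ref{lem_flat}, by the trivial bundle and
$$\theta=\sum_{b=1}^3\begin{pmatrix}0&M_b\\0&0\end{pmatrix}d\bar z_b.$$
The complex $(\mathcal H^\bullet,\theta\wedge)$ gives $h^0(A,E)=2$ and $h^1(A,E)=4+\dim\Ker[M_2,M_3]$. So $h^1(A,E)=6$ for scalar $M_2,M_3$, and $h^1(A,E)=4$ for general $M_2,M_3$.

Let finitely many pairs $(\Gamma_k,\chi_k)$ be given. In each nontrivial $\Gamma_k\subset\pi_1(A)\subset\C^3$, pick a vector $\lambda\neq0$. The matrix $\sum\bar\lambda_bM_b$ is invertible both for general scalar and for general $M_2,M_3$. In both cases $\mult(\chi_k,E)$ is $2$ if $\chi_k$ is trivial, and $0$ otherwise. For trivial $\Gamma_k$ it is always $4$. So $h^1(A,E)$ is not a function of finitely many multiplicities.

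Now let $X\subset A$ be a smooth ample divisor. Then $\pi_1(X)=\pi_1(A)$, and the sequence $0\to E\to E(X)\to\omega_X\otimes E\to0$ gives
$$h^0(X,\omega_X\otimes E)=4h^0(A,\OO_A(X))-2+h^1(A,E).$$
Hence $h^0(X,\omega_X\otimes E)$ is not such a function either.
\end{ex}

\section{Higher cohomology of pluricanonical bundles}\label{sec4}

We return to twists of rank one, and write $\xi$ also for its pull-backs. Theorem \ref{thm2} reduces to degree zero by taking hyperplane sections.

\begin{proof}[Proof of Theorem \ref{thm2}]
If $K_X+\Delta$ is nef, it is semi-ample by \ref{say_gmm}. Adding to $\Delta$ a general effective $\Q$-divisor that is $\Q$-linearly equivalent to $(m-1)(K_X+\Delta)$, we may assume that $m=1$.

We use induction on $\dim X$. The case of dimension zero is trivial, and the case $i=0$ is Theorem \ref{thm_Shi}. Let $H$ be a general very ample divisor, so positive that $H^i(X,\OO_X(D+H)\otimes\xi)=0$ for all $i>0$ and all $\xi\in\Pic^0(A)$. Then $(H,\Delta|_H)$ is log canonical, and $D_H=(D+H)|_H\sim_\Q K_H+\Delta|_H$. The restriction sequence gives
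\begin{align*}
h^1(X,D+\xi)&=h^0(X,D+\xi)+h^0(H,D_H+\xi)-\chi(X,D+H),\\
h^i(X,D+\xi)&=h^{i-1}(H,D_H+\xi)\qquad(i\geq2).
\end{align*}
Finite unions of torsion translates of abelian subvarieties are closed under finite unions and intersections. So the assertion follows.
\end{proof}

For Theorem \ref{thm3}, we first realize $\Sigma$ on a curve.

\begin{lem}\label{lem_curve}
Let $A$ and $\Sigma$ be as in Theorem \ref{thm3}. There are a smooth connected projective curve $C$, a finite morphism $C\to A$ and a line bundle $M$ on $C$ such that $\Sigma=\{\xi\mid H^0(C,M\otimes\xi^{-1})\neq0\}$.
\end{lem}

\begin{proof}
Write $-\Sigma$ as the common zero set of $k$ sections of an ample line bundle $\Lambda$ on $\Pic^0(A)$. They define a map $\psi:\Lambda^{-2}\to(\Lambda^{-1})^{\oplus k}$. By Mukai's equivalence \cite{Muk}, $\psi$ is the Fourier--Mukai transform of a map $\varphi:F_0\to F_1$ of vector bundles on $A$, where no $F_b\otimes\xi$ has higher cohomology. The map $H^0(\varphi\otimes\xi)$ is then the fiber of $\psi$ at $\xi$. So it has a kernel exactly when $\xi\in-\Sigma$.

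Consider a bounded family of vector bundles on a smooth projective variety of dimension at least two. By Serre duality and Serre vanishing, restriction to a hypersurface of large degree is bijective on $H^0$ for all members. Repeating this, we find a smooth connected curve $C_1\subset A$ with $H^0(A,F_b\otimes\xi)=H^0(C_1,F_b\otimes\xi)$ for $b=0,1$ and all $\xi$. Then $F=\Ker(\varphi|_{C_1})$ is a vector bundle, and $H^0(C_1,F\otimes\xi)\neq0$ exactly for $\xi\in-\Sigma$. In the same way, cut $\mathbb P(F)$ down to a curve $C$ without changing the spaces $H^0(\OO(1)\otimes\xi)$, and put $M=\OO(1)|_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $C$ and $M$ from Lemma \ref{lem_curve}. Put $c=\max\{i,2\}$ and $e=(m-1)(c-1)$.

\setcounter{step}{0}
\begin{step}
We construct a variety of dimension $c+1$.

The positive integers $3e-m$ and $m-1$ are coprime, and $\Pic^0(C)$ is divisible. So for arbitrarily large $d$ there are very ample divisors $L_1,\dots,L_c$ on $C$ such that
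\begin{equation}\label{choice}
(3e-m)L_1-(m-1)(K_C+L_2+\dots+L_c)\sim M,
\end{equation}
where $\deg L_1=d$ and $\deg L_k=(3-m/e)d+O(1)$ for $k\geq2$.

The bundle $T=\mathbb P(\OO_C\oplus\bigoplus\OO_C(L_k))$ contains $\operatorname{Spec}_C\operatorname{Sym}(\bigoplus\OO_C(L_k))$ as an open set, with fiber coordinates $x_1,\dots,x_c$. The line bundle $\OO_T(1)$ is globally generated, and it is trivial on this open set. Let $Y\to T$ be the double cover branched along a general member of $|\OO_T(2c+4)|$, defined by $\OO_T(c+2)$. Then $\omega_Y$ is the pull-back of $\OO_T(1)\otimes\OO_C(K_C+\sum L_k)$, so it is ample. The cover is \'etale and trivial over the zero section. Choose a copy $C\subset Y$ of the zero section. It has the same infinitesimal neighborhoods in $Y$ as in $T$.

Blow up $C$. Then blow up, twice in succession, the curve in which the strict transform of the surface $\{x_2=\dots=x_c=0\}$ meets the newest exceptional divisor. Call the result $\pi:X\to Y$, and let $f$ be the composition $X\to Y\to C\to A$. The variety $X$ is smooth and of general type.

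The exceptional divisors $E_1,E_2,E_3$ are the monomial valuations with weights $(1,k,\dots,k)$ for $k=1,2,3$. With $F=E_1+2E_2+3E_3$, we have
$$K_X=\pi^*K_Y+(c-1)F,\qquad J\OO_X=\OO_X(-F),$$
where $J$ is the ideal $(x_1^3,x_2,\dots,x_c)$ cosupported on $C$.
\end{step}

\begin{step}
We compute the cohomology.

Since $-F$ is $\pi$-nef, Kawamata--Viehweg vanishing gives $R^q\pi_*\OO_X(-eF)=0$ for $q>0$. The ideal $I=\pi_*\OO_X(-eF)$ is the integral closure of $J^e$. It is generated by the monomials $x_1^ax_2^{b_2}\cdots x_c^{b_c}$ with $a+3|b|\geq3e$, where $|b|=\sum b_k$.

Put $\mathcal Q=(\OO_Y/I)\otimes\omega_Y^{1-m}$. By Kodaira vanishing, $H^q(Y,\omega_Y^{1-m}\otimes\xi^{-1})=0$ for $q\leq c$. So for $q=0,1$, Serre duality gives
\begin{equation}\label{dual}
h^{c-q}(X,\omega_X^m\otimes\xi)=h^{q+1}(Y,I\otimes\omega_Y^{1-m}\otimes\xi^{-1})=h^q(\mathcal Q\otimes\xi^{-1}).
\end{equation}
The direct image of $\mathcal Q$ on $C$ is
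$$\bigoplus_{a+3|b|<3e}\OO_C\Bigl(aL_1+\sum_{k\geq2}b_kL_k-(m-1)\bigl(K_C+\sum_{k\geq1}L_k\bigr)\Bigr).$$
By \eqref{choice}, the summand with $a=3e-1$ and $b=0$ is $M$. Any other summand has $a=3e-1-a'$ with $a'\geq\max\{1,3|b|\}$. Its degree is $\bigl(-a'+(3-m/e)|b|\bigr)d+O(1)$, which tends to $-\infty$ with $d$. So for large $d$ we have $\chi(\mathcal Q)<0$, and \eqref{dual} becomes
\begin{align*}
h^c(X,\omega_X^m\otimes\xi)&=h^0(C,M\otimes\xi^{-1}),\\
h^{c-1}(X,\omega_X^m\otimes\xi)&=h^0(C,M\otimes\xi^{-1})-\chi(\mathcal Q).
\end{align*}
Thus $S^c_1(mK_X,f)=S^{c-1}_{1-\chi(\mathcal Q)}(mK_X,f)=\Sigma$. Since $i\in\{c-1,c\}$, this proves the theorem for $n=c+1$.

For larger $n$, take the product of $X$ with $n-c-1$ curves of genus two. This multiplies every $h^q(X,\omega_X^m\otimes\xi)$ by $(2m-1)^{n-c-1}$.
\end{step}
\end{proof}

\begin{rem}
The range of $(n,i)$ in Theorem \ref{thm3} is the largest possible. The case $i=0$ is excluded by Theorem \ref{thm_Shi}. For $X$ of general type and $m\geq2$, we have $H^n(X,\omega_X^m\otimes\xi)=0$. In particular, on a surface of general type, $h^1$ and $h^0$ differ by a constant.
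\end{rem}

A coherent sheaf $\mathcal F$ on $A$ is a \emph{GV-sheaf} if $\{\xi\mid H^i(A,\mathcal F\otimes\xi)\neq0\}$ has codimension at least $i$ for all $i$. For surfaces with $\kappa(X)\geq0$, all $R^jf_*\omega_X^m$ are GV-sheaves \cite[Proposition 4.8]{Shi}. This does not persist in any higher dimension.

\begin{cor}\label{cor_GV}
Let $A$ be a nonzero abelian variety, and let $m\geq2$, $n\geq3$ and $1\leq j\leq n-2$. There are a smooth projective $n$-fold $X$ of general type and a morphism $f:X\to A$ such that $R^jf_*\omega_X^m$ is not a GV-sheaf.
\end{cor}

\begin{proof}
Use the construction above with $c=j+1$ and $\Sigma=\Pic^0(A)$. The sheaf $\pi_*\omega_X^m=\omega_Y^m$ has no higher direct images on $A$, since $\omega_Y$ is ample. For $q>0$, the sheaf $R^q\pi_*\omega_X^m$ has support finite over $A$. It vanishes for $q\geq c$, because the fibers of $\pi$ have dimension at most $c-1$. Hence $R^cf_*\omega_X^m=0$. Since $f(X)$ is a curve, the Leray spectral sequence gives
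$$H^1(A,R^jf_*\omega_X^m\otimes\xi)=H^c(X,\omega_X^m\otimes\xi)\neq0$$
for all $\xi$. Taking the product with curves of genus two replaces $R^jf_*\omega_X^m$ by a direct sum of copies of itself.
\end{proof}

The bundles in Example \ref{ex_sharp} are not unitary, and the varieties in Theorem \ref{thm3} are not minimal. So one common extension of Theorems \ref{thm1} and \ref{thm2} is not settled by our results.

\begin{ques}
In Theorem \ref{thm1}, assume that $K_X+\Delta$ is nef. Does a formula of the shape \eqref{formula} hold for $h^i(X,\OO_X(lD)\otimes E)$ with $i>0$, when $E$ ranges over the unitary flat bundles on $X$?
\end{ques}

\end{document}
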